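\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Iscr}{{\mathcal I}}
\newcommand{\Vscr}{{\mathcal V}}
\newcommand{\sh}{{\rm sh\,}}
\newcommand{\lis}{{\rm lis}}
\newcommand{\lds}{{\rm lds}}
\newcommand{\ev}{{\rm ev\,}}
\newcommand{\ov}{\overline}
\newcommand{\dor}{\stackrel{\rm D}{\leq}}
\newcommand{\dos}{\stackrel{\rm D}{<}}
\newcommand{\tb}[1]{\begin{array}{ccccc}#1\end{array}}
\newcommand{\Pf}{\noindent{\bf Proof.}\par\noindent}
\newcommand{\QED}{\par\hfill$\blacksquare$\par}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{defi}{Definition}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Inner translations]
{\bf On inner translations of the induced Duflo order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
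The weak order on the symmetric group induces an order on standard Young
tableaux, called the induced Duflo order. Ta\c{s}k\i n conjectured that two
comparable tableaux with a common inner tableau stay comparable when the inner
tableau is replaced by another one of the same shape. She proved this for hooks
and for shapes with two rows or two columns. We show that the conjecture holds
for a given inner shape if and only if this shape has at most two corners. In
particular it is false, and we give a counterexample with $14$ boxes.
For every shape we find an inner tableau all of whose relations survive
every replacement. It follows that the intervals describing the
Poirier--Reutenauer product are not determined by the shapes of the factors.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\bT_n$ be the set of standard Young tableaux with $n$ boxes, and let
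$T(w)$ be the Robinson--Schensted insertion tableau of $w\in\bS_n$. Suppose that
$y$ is obtained from $w$ by putting two neighbouring letters in decreasing order.
Then $T(y)$ is called an offspring of $T(w)$. The order $\dor$ on $\bT_n$
generated by offsprings is the induced Duflo order of A.~Melnikov \cite{M1}. It is
also known as the weak order on tableaux.

Melnikov introduced it as a combinatorial approximation to the geometric order,
given by inclusions of orbital variety closures in $\mathfrak{sl}_n$. It also
approximates the Kazhdan--Lusztig order, given by inclusions of primitive
ideals. M.~Ta\c{s}k\i n \cite{T1} showed that its intervals describe the product
in the Hopf algebra of tableaux of S.~Poirier and C.~Reutenauer \cite{PR}.

\subsection{}\label{1.2}
Take $R\in\bT_k$ and let $\bT_n^R$ be the set of tableaux in $\bT_n$ whose
entries $1,\ldots,k$ form $R$. We call $R$ the inner tableau. Given $R'$ of the
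same shape as $R$ and $S\in\bT_n^R$, let $S[R']$ be the result of writing $R'$ in
place of $R$. The bijection $S\mapsto S[R']$ from $\bT_n^R$ onto $\bT_n^{R'}$ is
called an inner translation.

Inner translations are products of Vogan's operators $T_{\alpha,\beta}$. These
operators preserve the Kazhdan--Lusztig order \cite{V} and the geometric order
\cite{M3}. They do not preserve the induced Duflo order in general. Ta\c{s}k\i n
asked in \cite{T1} whether inner translations do, and then proposed the following.

\begin{conj}[{\cite[Conjecture 1.1]{T2}}]
If $S,T\in\bT_n^R$ and $S\dor T$, then $S[R']\dor T[R']$ for every $R'$ of the
same shape as $R$.
\end{conj}

In \cite{T2} the conjecture is checked by computer for $n\leq 9$. It is proved
there when the shape of $R$ is a hook, or has two rows, or has two columns. We
know of no later progress.

\subsection{}\label{1.3}
We settle the conjecture for every inner shape. The corners of a Young
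diagram are its removable boxes, so their number is the number of distinct
row lengths.

\begin{theorem}
Let $\kappa$ be a partition of $k$.
\begin{itemize}
\item[(i)] If $\kappa$ has at most two corners, then for all $n\geq k$ and all
$R,R'$ of shape $\kappa$ the inner translation $\bT_n^R\to\bT_n^{R'}$ is an
isomorphism of ordered sets.
\item[(ii)] If $\kappa$ has at least three corners, then for every $n\geq k+8$
there exist $R,R'$ of shape $\kappa$ and $S,T\in\bT_n^R$ such that $S\dos T$,
while $S[R']$ and $T[R']$ are incomparable.
\end{itemize}
\end{theorem}

Part (i) contains the three cases treated in \cite{T2}. It adds all rectangles
and all unions of two rectangles, for example $(3,3,3)$ and $(3,3,1)$. Part (ii)
disproves the conjecture. Our smallest counterexample has $\kappa=(3,2,1)$ and
$n=14$. We do not determine the least $n$ for which the conjecture fails; by the
computation in \cite{T2} it is at least $10$.

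\subsection{}\label{1.4}
A part of the conjecture holds for all shapes. In \ref{3.3.1} we
attach to $\kappa$ an explicit tableau $K_\kappa$. We show in \ref{3.3.2} that
the inner translation from $K_\kappa$ to any $R$ of shape $\kappa$ is order
preserving. Thus a relation holds for all inner tableaux of shape $\kappa$
exactly when it holds for $K_\kappa$.

It is noted in \cite[\S 3.2]{T2} that, by the conjecture, the interval describing
a Poirier--Reutenauer product would depend only on the shapes of the two factors.
In \ref{4.3.2} we prove this when both shapes have at most two corners, and we
show that it fails for every shape with more corners.

\subsection{}\label{1.5}
The method comes from \cite{M1}. There offsprings are studied by carrying a
transposition through a row or a column with the insertion algorithm
\cite[3.3.4, 3.4.5]{M1}. They are then shown to be preserved by projections and by
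embeddings \cite[4.1.3, 4.1.4]{M1}.

We apply the row and the column operations for as long as one of them is
possible. Each step increases the larger of the two transposed letters. If this letter leaves
the inner tableau, the relation survives every inner translation. Otherwise the
process stops at a configuration which we call tight. Greene's theorem shows that
a tight configuration forces three corners, and this gives (i). The counterexample
is built on a tight configuration with six letters. A projection shows that the
translated tableaux are incomparable, and embeddings carry the example to all
shapes with at least three corners. All the calculations can be done by hand.

\subsection{}\label{1.6}
Section 2 collects the facts about words, tableaux and offsprings which we need.
In section 3 we study tight presentations and prove \ref{1.3}(i) and the result
on $K_\kappa$. Section 4 contains the proof of \ref{1.3}(ii) and the application
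to intervals. An index of notation follows section 4.

\section{\bf Combinatorics of words and tableaux}

\subsection{\bf Robinson--Schensted procedure}

\subsubsection{}\label{2.1.1}
A word is a finite sequence of distinct positive integers, its letters. We
identify $w\in\bS_n$ with the word $[w(1),\ldots,w(n)]$. We write $[u,v]$ for the
concatenation of $u$ and $v$, and $\ov w$ for $w$ read backwards. The subwords
formed by the letters less than $m$, and by the letters at most $m$, are denoted
by $w_{<m}$ and $w_{\leq m}$. Let $\lis(w)$ and $\lds(w)$ be the greatest lengths
of an increasing and of a decreasing subsequence of $w$.

Let $T(w)$ and $Q(w)$ be the insertion and the recording tableau of $w$. Put
$u\equiv v$ if $T(u)=T(v)$. The shape of a tableau $S$ is $\sh S$, and its
transpose is $S^\dagger$. The partition dual to $\lambda$ is $\lambda^*$. The row
word $w_r(S)$ is the concatenation of the rows of $S$ from the bottom row to the
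top row.

\subsubsection{}\label{2.1.2}
We use the following classical facts; see \cite{F} or \cite[2.4, 3.2]{M1}.
\begin{itemize}
\item[(i)] The map $w\mapsto(T(w),Q(w))$ is a bijection from $\bS_n$ onto the
pairs of standard tableaux of equal shape, and $T(w^{-1})=Q(w)$.
\item[(ii)] One has $T(\ov w)=T(w)^\dagger$ and $T(w_r(S))=S$.
\item[(iii)] The relation $\equiv$ is compatible with concatenation on both
sides. If inserting $a$ into a row $\rho$ displaces $a'$ and leaves the row
$\rho'$, then $[\rho,a]\equiv[a',\rho']$.
\item[(iv)] Let $S=T(w)$. The insertion tableau of the subword of $w$ formed by
the letters $i,\ldots,j$ depends only on $S$. It is obtained by deleting the
entries greater than $j$ and removing the entries less than $i$ by the jeu de
taquin.
\end{itemize}
The tableau in (iv) is called the projection $S^{\langle i,j\rangle}$. We regard it
as a standard tableau by subtracting $i-1$ from its entries.

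\subsubsection{}\label{2.1.3}
For a tableau $S$ of shape $\lambda$ put $g_r(S):=\lambda_1+\cdots+\lambda_r$.

\begin{theorem}[Greene \cite{G}]
Let $\lambda=\sh T(w)$. The greatest number of letters in a union of $r$ disjoint
increasing subsequences of $w$ is $\lambda_1+\cdots+\lambda_r$. For decreasing
subsequences it is $\lambda^*_1+\cdots+\lambda^*_r$.
\end{theorem}

Together with \ref{2.1.2}(iv) this shows that $\lis(w_{<m})$ is the number of
entries less than $m$ in the first row of $T(w)$. Likewise $\lds(w_{<m})$ is the
number of such entries in the first column.

\subsection{\bf Duflo offsprings}

\subsubsection{}\label{2.2.1}
Let $S,T\in\bT_n$. A presentation of the pair $(S,T)$ is a quadruple $(u,a,b,v)$,
where $u,v$ are words and $a<b$ are letters, such that
$$S=T([u,a,b,v]),\qquad T=T([u,b,a,v]).$$
We call $T$ an offspring of $S$ if $T=S$ or if $(S,T)$ has a presentation. Thus
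$S\dor T$ means that there is a chain $S=S_0,S_1,\ldots,S_m=T$ in which each
tableau is an offspring of the preceding one.

\subsubsection{}\label{2.2.2}
Part (i) of the next lemma is \cite[4.1.3]{M1}, and part (ii) is
\cite[Proposition 2.1]{BL}. We include the short proofs.

\begin{lemma}
Let $T$ be an offspring of $S$. Then
\begin{itemize}
\item[(i)] $T^{\langle i,j\rangle}$ is an offspring of $S^{\langle i,j\rangle}$
for all $i\leq j$;
\item[(ii)] $0\leq g_r(S)-g_r(T)\leq 1$ for all $r$.
\end{itemize}
\end{lemma}
\Pf
We may assume that $(S,T)$ has a presentation $(u,a,b,v)$. Delete from both words
the letters outside $\{i,\ldots,j\}$. The resulting words are equal or still
differ by the transposition of the neighbours $a,b$. This gives (i).

An increasing subsequence of $[u,b,a,v]$ does not contain both $a$ and $b$, so it
is increasing in $[u,a,b,v]$. An increasing subsequence of $[u,a,b,v]$ is increasing
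in $[u,b,a,v]$ once $b$ is removed. Now (ii) follows from \ref{2.1.3}.
\QED
In particular $S\dor T$ implies
$S^{\langle i,j\rangle}\dor T^{\langle i,j\rangle}$ and $g_r(S)\geq g_r(T)$.

\subsubsection{}\label{2.2.3}
We need one known consequence of the geometry.

\begin{lemma}
If $S\dor T$ and $\sh S=\sh T$, then $S=T$.
\end{lemma}
\Pf
By Steinberg's theorem \cite[2.1.3, 2.4.6]{M1}, the standard tableaux $S$ of shape
$\lambda$ are in bijection with the irreducible components $\Vscr_S$ of
${\mathcal O}_\lambda\cap\mathfrak n$. Here ${\mathcal O}_\lambda$ is the nilpotent
orbit of Jordan type $\lambda$, and $\mathfrak n$ is the space of strictly upper
triangular matrices. By \cite[2.1.6]{M1} the relation $S\dor T$ implies
$\Vscr_T\subset\ov{\Vscr_S}$. For two components of the same variety this forces
$\Vscr_T=\Vscr_S$.
\QED

\subsection{\bf Inner translations}

\subsubsection{}\label{2.3.1}
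Inner translations are realized on words as follows. This is a standard property
of dual equivalence, cf.\ \cite{H}.

\begin{lemma}
Let $w\in\bS_n$ and $x=w_{\leq k}$. Take $x'\in\bS_k$ with $Q(x')=Q(x)$. Let $w'$
be obtained from $w$ by writing $x'$ in the places occupied by $x$. Then
$T(w')=T(w)[T(x')]$.
\end{lemma}
\Pf
Write $w^{-1}=[y,z]$, where $y$ has length $k$. Then $w'^{-1}=[y',z]$, and both $y$
and $y'$ consist of the places of the letters $1,\ldots,k$. Up to the increasing
relabelling of these places by $1,\ldots,k$, one has $y=x^{-1}$ and $y'=x'^{-1}$.
Hence $Q(x)=Q(x')$ gives $T(y)=T(y')$.

In $T(w)=Q(w^{-1})$ the entries greater than $k$ record the insertion of $z$ into
$T(y)$. So they occupy the same boxes in $T(w)$ and in $T(w')$. The entries
$1,\ldots,k$ of $T(w')$ form $T(x')$ by \ref{2.1.2}(iv).
\QED
The words $w$ and $w'$ have the same subword on the letters greater than $k$.
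Therefore an inner translation does not change the projection
$S^{\langle k+1,n\rangle}$.

\subsubsection{}\label{2.3.2}
The next two observations are already used in \cite[\S 4]{T2}.

\begin{lemma}
Let $R,R'\in\bT_k$ have the same shape and let $S,T\in\bT_n^R$.
\begin{itemize}
\item[(i)] If $S\dor X\dor T$, then $X\in\bT_n^R$.
\item[(ii)] If $(S,T)$ has a presentation $(u,a,b,v)$ with $b>k$, then $T[R']$ is
an offspring of $S[R']$.
\end{itemize}
\end{lemma}
\Pf
(i) By \ref{2.2.2} one has $R\dor X^{\langle 1,k\rangle}\dor R$, and these tableaux
have the same shape. Hence $X^{\langle 1,k\rangle}=R$ by \ref{2.2.3}.

(ii) Since $b>k$, the words $[u,a,b,v]$ and $[u,b,a,v]$ have the same subword $x$
on the letters $1,\ldots,k$. Let $x'$ be given by $T(x')=R'$ and $Q(x')=Q(x)$.
Replace $x$ by $x'$ in both words. We obtain $[u',a',b,v']$ and $[u',b,a',v']$,
where $a'=a$ if $a>k$, and $a'\leq k$ otherwise. In both cases $a'<b$. By
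\ref{2.3.1} the quadruple $(u',a',b,v')$ is a presentation of $(S[R'],T[R'])$.
\QED

\section{\bf Tight presentations}

\subsection{\bf Raising a transposition}

\subsubsection{}\label{3.1.1}
In view of \ref{2.3.2}(ii) we look for presentations in which $b$ is large.

\begin{defi}
A presentation $(u,a,b,v)$ is called tight if neither the first row of $T(u)$ nor
the first column of $T(v)$ has an entry between $a$ and $b$.
\end{defi}

By \ref{2.1.3} this means that
$$\lis(u_{<a})=\lis(u_{<b})\qquad{\rm and}\qquad\lds(v_{<a})=\lds(v_{<b}).
\eqno{(*)}$$
In particular, if $b\leq k$ and $(u,a,b,v)$ is tight, then so is
$(u_{\leq k},a,b,v_{\leq k})$.

\subsubsection{}\label{3.1.2}
The row calculation in the following proof is the one made in cases (i)(b) and
(ii) of the proof of \cite[Lemma 3.3.4]{M1}.

\begin{lemma}
Let $T\ne S$ be an offspring of $S$. Then a presentation $(u,a,b,v)$ of $(S,T)$
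with the greatest possible $b$ is tight.
\end{lemma}
\Pf
Let $\rho$ be the first row of $T(u)$, and suppose that it has an entry between
$a$ and $b$. Write $w_r(T(u))=[u_1,\rho]$, so that $u\equiv[u_1,\rho]$. Let $a'$ be
the least entry of $\rho$ greater than $a$. Then $a<a'<b$. Insert $a$ and $b$ into
$\rho$. In either order of insertion $a$ displaces $a'$, the letter $b$ goes to
one and the same box further to the right, and we get the same row $\rho'$.

If $\rho$ has no entry greater than $b$, then $b$ displaces nothing. By
\ref{2.1.2}(iii) one has $[\rho,a,b]\equiv[a',\rho']\equiv[\rho,b,a]$. This gives
$S=T$, contrary to the hypothesis. So $b$ displaces some $b'>b$, and
$$[\rho,a,b]\equiv[a',b',\rho'],\qquad [\rho,b,a]\equiv[b',a',\rho'].$$
Hence $(u_1,a',b',[\rho',v])$ is a presentation of $(S,T)$. This contradicts the
choice of $b$.

By \ref{2.1.2}(ii) the map $(u,a,b,v)\mapsto(\ov v,a,b,\ov u)$ is a bijection from
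the presentations of $(S,T)$ onto those of $(T^\dagger,S^\dagger)$. The first row
of $T(\ov v)$ is the first column of $T(v)$. So the argument above, applied to
$(T^\dagger,S^\dagger)$, shows that this column has no entry between $a$ and $b$.
\QED
For example, the presentation $([2,4],1,3,\emptyset)$ is not tight. The proof
replaces it by $(\emptyset,2,4,[1,3])$, which is a presentation of the same pair.

\subsubsection{}\label{3.1.3}
We can now state the criterion on which both of our positive results rest.

\begin{prop}
Let $R\in\bT_k$, and suppose that the pair $(R,R)$ has no tight presentation. Then
for all $n\geq k$ and all $R'$ of the same shape as $R$, the inner translation
$\bT_n^R\to\bT_n^{R'}$ is order preserving.
\end{prop}
\Pf
By \ref{2.3.2}(i) a chain of offsprings joining two elements of $\bT_n^R$ lies in
$\bT_n^R$. So it suffices to consider $S,T\in\bT_n^R$ where $T\ne S$ is an
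offspring of $S$. By \ref{3.1.2} the pair $(S,T)$ has a tight presentation
$(u,a,b,v)$. If $b\leq k$, then $(u_{\leq k},a,b,v_{\leq k})$ is a tight
presentation of $(R,R)$, which is excluded. Hence $b>k$ and \ref{2.3.2}(ii)
applies.
\QED

\subsection{\bf Shapes with at most two corners}

\subsubsection{}\label{3.2.1}
The next proof uses the familiar fact that suitable maximal families of increasing
and of decreasing subsequences together cover a word; see for example \cite{BF}.
Here the two families are taken from different words.

\begin{prop}
Let $(u,a,b,v)$ be tight, and put $x=[u,a,b,v]$, $z=[u,b,a,v]$. If $T(x)$ and
$T(z)$ have the same shape $\kappa$, then $\kappa$ has at least three corners.
\end{prop}
\Pf
Suppose that $\kappa$ has at most two corners. Let $r$ be the number of rows of
length $\kappa_1$, and put $h=\kappa_{r+1}\geq 0$. All the other nonempty rows have
length $h$. Hence each of the first $h$ columns has length $\kappa_1^*$, and
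$$|\kappa|=r\kappa_1+h\kappa_1^*-rh.$$

By \ref{2.1.3} the word $z$ has $r$ disjoint increasing subsequences
$C_1,\ldots,C_r$ of total length $r\kappa_1$. Since $\lis(z)=\kappa_1$, each of them
has length $\kappa_1$. In the same way $x$ has $h$ disjoint decreasing subsequences
$D_1,\ldots,D_h$, each of length $\kappa_1^*$. Every $C_i$ is also increasing in $x$,
so it has at most one letter in common with each $D_j$. Therefore the $C_i$ and
the $D_j$ together contain at least $r\kappa_1+h\kappa_1^*-rh$ letters, that is,
all the letters. In particular one of them contains $b$.

Suppose that $b$ lies in $C_i$. Then $a$ does not, and $C_i=[c,b,c']$, where $c$ is
a subsequence of $u_{<b}$ and $c'$ is a subsequence of $v$. By \ref{3.1.1}$(*)$
there is an increasing subsequence $c''$ of $u_{<a}$ of the same length as $c$.
Then $[c'',a,b,c']$ is an increasing subsequence of $x$ of length $\kappa_1+1$.
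This is impossible.

Suppose that $b$ lies in $D_j$. Then $a$ does not, and $D_j=[d,b,d']$, where $d$ is
a subsequence of $u$ and $d'$ is a subsequence of $v_{<b}$. By \ref{3.1.1}$(*)$
there is a decreasing subsequence $d''$ of $v_{<a}$ of the same length as $d'$.
Then $[d,b,a,d'']$ is a decreasing subsequence of $z$ of length $\kappa_1^*+1$.
This is impossible as well.
\QED
\noindent{\bf Example.}\ \ Three corners do suffice. The quadruple
$([3,2],4,6,[1,5])$ is tight, and
$$T([3,2,4,6,1,5])=T([3,2,6,4,1,5])=\tb{1&4&5\\2&6\\3}$$

\subsubsection{}\label{3.2.2}
We now prove Theorem \ref{1.3}(i).

\Pf
Let $R,R'$ have a shape with at most two corners. By \ref{3.2.1} neither $(R,R)$
nor $(R',R')$ has a tight presentation. By \ref{3.1.3} the inner translation
$\bT_n^R\to\bT_n^{R'}$ and its inverse are both order preserving.
\QED

\subsection{\bf The weakest of the translated orders}

\subsubsection{}\label{3.3.1}
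Let $X$ be a standard tableau of shape $\kappa$, and apply the insertion algorithm
to $w_r(X)$. The $i$-th letter of each row of $X$ pushes the current $i$-th column
down by one box, cf.\ \cite[3.2.1]{M1}. Hence the tableau
$$K_\kappa:=Q(w_r(X))$$
depends only on $\kappa$. By \ref{2.1.2}(i) and (ii), a permutation $y$ with
$Q(y)=K_\kappa$ is the row word of $T(y)$. For example,
$$K_{(3,2,1)}=\tb{1&3&6\\2&5\\4}$$

\subsubsection{}\label{3.3.2}
For this inner tableau there is no restriction on the shape.

\begin{theorem}
Let $\kappa$ be any partition of $k$ and put $K=K_\kappa$. For all $n\geq k$ and
all $R$ of shape $\kappa$, the inner translation $\bT_n^K\to\bT_n^R$ is order
preserving.
\end{theorem}
\Pf
By \ref{3.1.3} it suffices to show that a presentation $(u,a,b,v)$ of $(K,K)$ is
never tight. Put $x=[u,a,b,v]$ and $z=[u,b,a,v]$. Let $j$ and $j+1$ be the places
of $a$ and $b$ in $x$.

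One has $Q(x^{-1})=Q(z^{-1})=K$. So $x^{-1}$ and $z^{-1}$ are the row words of
$Q(x)$ and $Q(z)$. These words differ by the exchange of the letters $j$ and
$j+1$. Hence the entries greater than $j+1$ occupy the same boxes in $Q(x)$ and in
$Q(z)$. Starting from $T(x)=T(z)$ and undoing the insertions which these entries
record, we get
$$T([u,a,b])=T([u,b,a]).$$
The first row of $T([u,a,b])$ contains $b$. If the first row of $T(u)$ had no entry
between $a$ and $b$, then in the construction of $T([u,b,a])$ the letter $a$ would
displace $b$ from the first row. So the presentation is not tight.
\QED

\section{\bf Shapes with at least three corners}

\subsection{\bf The shape $(3,2,1)$}

\subsubsection{}\label{4.1.1}
We insert eight larger letters into the two words of Example \ref{3.2.1}, keeping
$4$ and $6$ next to each other. Put
\begin{align*}
\sigma&=[3,11,12,13,14,2,\ 4,6,\ 9,10,7,8,1,5],\\
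\tau&=[3,11,12,13,14,2,\ 6,4,\ 9,10,7,8,1,5].
\end{align*}
The insertion tableaux of the first ten letters of $\sigma$ and of $\tau$ are
$$\tb{2&4&6&9&10\\3&11&12&13&14}\qquad{\rm and}\qquad
\tb{2&4&9&10&14\\3&6&12&13\\11}$$
After inserting $7$ and $8$ they become
$$\tb{2&4&6&7&8\\3&9&10&13&14\\11&12}\qquad{\rm and}\qquad
\tb{2&4&7&8&14\\3&6&9&10\\11&12&13}$$
Finally, inserting $1$ and $5$, we obtain $S:=T(\sigma)$ and $T:=T(\tau)$:
$$S=\tb{{\bf 1}&{\bf 4}&{\bf 5}&7&8\\{\bf 2}&{\bf 6}&10&13&14\\{\bf 3}&9\\11&12}
\qquad\qquad
T=\tb{{\bf 1}&{\bf 4}&{\bf 5}&8&14\\{\bf 2}&{\bf 6}&7&10\\{\bf 3}&9&13\\11&12}$$
Thus $T\ne S$ is an offspring of $S$. Both tableaux lie in $\bT_{14}^R$, where $R$
is the inner tableau printed in bold. Also
$S^{\langle 7,14\rangle}=T^{\langle 7,14\rangle}$, because $\sigma$ and $\tau$ have
the same subword on the letters greater than $6$.

\subsubsection{}\label{4.1.2}
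Let $R'$ be the tableau with rows $(1,3,6)$, $(2,4)$, $(5)$. Put $S'=S[R']$ and
$T'=T[R']$, that is
$$S'=\tb{{\bf 1}&{\bf 3}&{\bf 6}&7&8\\{\bf 2}&{\bf 4}&10&13&14\\{\bf 5}&9\\11&12}
\qquad\qquad
T'=\tb{{\bf 1}&{\bf 3}&{\bf 6}&8&14\\{\bf 2}&{\bf 4}&7&10\\{\bf 5}&9&13\\11&12}$$

\begin{prop}
The tableaux $S'$ and $T'$ are incomparable in the induced Duflo order.
\end{prop}
\Pf
The numbers $g_1,g_2,g_3,g_4$ are $5,10,12,14$ for $S'$, and $5,9,12,14$ for $T'$.
By \ref{2.2.2}(ii) the relation $T'\dor S'$ is impossible.

Suppose that $S'\dor T'$, and take a chain of offsprings from $S'$ to $T'$ without
repetitions. By \ref{2.2.2}(ii) and \ref{2.2.3}, the sum $g_1+\cdots+g_{14}$
decreases strictly at each step. Its total decrease is $1$. So the chain has one
step, and $T'$ is an offspring of $S'$. Now \ref{2.2.2}(i) and (ii) give
$$g_2(S'^{\langle 2,14\rangle})-g_2(T'^{\langle 2,14\rangle})\leq 1.\eqno{(*)}$$

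Remove the entry $1$ by the jeu de taquin. In $S'$ the entries which move are
$2,4,9,12$. In $T'$ they are $2,4,7,10$. The results are
$$\tb{2&3&6&7&8\\4&9&10&13&14\\5&12\\11}\qquad{\rm and}\qquad
\tb{2&3&6&8&14\\4&7&10\\5&9&13\\11&12}$$
So the left side of $(*)$ equals $10-8=2$, a contradiction.
\QED

\subsection{\bf Embeddings}

\subsubsection{}\label{4.2.1}
Let $X=T(w)\in\bT_n$ and $r\geq 1$. Write $w+r$ for the word obtained by adding $r$
to every letter of $w$. Define
$$E_r(X):=T([w+r,1,2,\ldots,r]),\qquad F_r(X):=E_r(X^\dagger)^\dagger,$$
$$G(X):=T([w,n+1]).$$
By \ref{2.1.2}(iii) these tableaux depend only on $X$. The maps $E_r$, $F_r$ and $G$
are compositions of the embeddings of \cite[4.1.4]{M1}.

They are easily described. The insertion of the letter $i\leq r$ pushes the $i$-th
column down. So $E_r(X)$ is obtained by adding $r$ to all entries, moving each of
the first $r$ columns down by one box, and writing $1,\ldots,r$ in the first $r$
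boxes of the first row. Some of these columns may be empty. Thus $E_r$ adds a row
of length $r$ to the shape, and $F_r$ adds a column of length $r$. The map $G$ puts
$n+1$ at the end of the first row.

\subsubsection{}\label{4.2.2}
We single out the properties of the example in \ref{4.1.1} and \ref{4.1.2}. Call
$(R,R',S,T)$ a violation of type $(\kappa,n)$ if the following hold, where
$k=|\kappa|$.
\begin{itemize}
\item[(a)] $R$ and $R'$ have shape $\kappa$, and $S,T\in\bT_n^R$.
\item[(b)] $T$ is an offspring of $S$, and
$S^{\langle k+1,n\rangle}=T^{\langle k+1,n\rangle}$.
\item[(c)] $S[R']$ and $T[R']$ are incomparable.
\end{itemize}

\begin{lemma}
Let $(R,R',S,T)$ be a violation. Then so is $(R,R',G(S),G(T))$, and so is
$(H(R),H(R'),H(S),H(T))$ for $H=E_r$ and for $H=F_r$.
\end{lemma}
\Pf
Consider $H=E_r$. The way in which $E_r$ moves an entry depends only on the
position of its box. Hence $E_r(S)$ and $E_r(T)$ have the inner tableau $E_r(R)$,
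which has the same shape as $E_r(R')$. For the same reason
$$E_r(X)[E_r(R')]=E_r(X[R'])\qquad{\rm for\ all\ }X\in\bT_n^R.$$
If $(u,a,b,v)$ is a presentation of $(S,T)$, then
$(u+r,a+r,b+r,[v+r,1,\ldots,r])$ is a presentation of $(E_r(S),E_r(T))$. By
\ref{2.1.2}(iv) one has $E_r(X)^{\langle r+1,r+n\rangle}=X$ for all $X\in\bT_n$. This
gives the equality of projections in (b). It also gives (c), since by
\ref{2.2.2}(i) a relation between $E_r(S[R'])$ and $E_r(T[R'])$ would project to
a relation between $S[R']$ and $T[R']$.

The case $H=F_r$ is the same, with $F_r(T(w))=T([r,\ldots,2,1,w+r])$.

For $G$ we append $n+1$ to the words of a presentation. This gives (a) and, by
\ref{2.1.2}(iii), also (b). Finally $G(X)[R']=G(X[R'])$ and
$G(X)^{\langle 1,n\rangle}=X$, which gives (c).
\QED

\subsubsection{}\label{4.2.3}
Theorem \ref{1.3}(ii) is contained in the following statement.

\begin{theorem}
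If $\kappa$ has at least three corners and $n\geq|\kappa|+8$, then there is a
violation of type $(\kappa,n)$.
\end{theorem}
\Pf
By \ref{4.1.1} and \ref{4.1.2} there is a violation of type $((3,2,1),14)$. Choose
three parts $l_1>l_2>l_3>0$ of $\kappa$. Apply $F_3$ to this violation $l_3-1$ times,
then $F_2$ exactly $l_2-l_3-1$ times, and then $F_1$ exactly $l_1-l_2-1$ times. The
inner shape becomes $(l_1,l_2,l_3)$. Next apply $E_r$ once for each remaining part $r$
of $\kappa$. By \ref{4.2.2} we obtain a violation of type $(\kappa,|\kappa|+8)$.
Repeated use of $G$ gives all larger $n$.
\QED

\subsection{\bf Intervals of the Poirier--Reutenauer product}

\subsubsection{}\label{4.3.1}
For $R\in\bT_k$ and $Y\in\bT_l$ put
$$\Iscr(R,Y):=\{X\in\bT_{k+l}^R\ :\ X^{\langle k+1,k+l\rangle}=Y\},$$
ordered by $\dor$. The Poirier--Reutenauer product of $R$ and $Y$ is the sum of the
elements of $\Iscr(R,Y)$, see \cite{PR}. By \cite[Theorem 4.2]{T1} this set is an
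interval of the induced Duflo order. By \ref{2.3.1} inner translation restricts to
a bijection $\Iscr(R,Y)\to\Iscr(R',Y)$.

Let $w_o=[n,\ldots,2,1]$. Sch\"utzenberger's evacuation is the shape preserving
involution of $\bT_n$ given by $\ev T(w)=T(w_oww_o)$, see \cite[Appendix A]{F}. The
word $w_oww_o$ is obtained by reversing $w$ and replacing each letter $i$ by
$n+1-i$. Hence evacuation preserves offsprings, and it restricts to an isomorphism
from $\Iscr(R,Y)$ onto $\Iscr(\ev Y,\ev R)$.

\subsubsection{}\label{4.3.2}
We can now decide the statement on intervals recalled in \ref{1.4}.

\begin{cor}\
\begin{itemize}
\item[(i)] If $\sh R$ and $\sh Y$ have at most two corners each, then the ordered
set $\Iscr(R,Y)$ is determined up to isomorphism by these two shapes.
\item[(ii)] If $\kappa$ has at least three corners, then there exist $R$ of shape
$\kappa$ and $Y\in\bT_8$ such that $\Iscr(R,Y)$ and $\Iscr(K_\kappa,Y)$ are not
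isomorphic.
\end{itemize}
\end{cor}
\Pf
(i) By \ref{1.3}(i) the tableau $R$ can be replaced by any tableau of the same
shape. Applying evacuation we get the same for $Y$.

(ii) Let $k=|\kappa|$ and $K=K_\kappa$. Take a violation $(R,R',S,T)$ of type
$(\kappa,k+8)$, and put $Y=S^{\langle k+1,k+8\rangle}$. Then $S,T\in\Iscr(R,Y)$ and
$S\dor T$. By \ref{3.3.2} the bijection $\Iscr(K,Y)\to\Iscr(R,Y)$ is order
preserving. The relation $S[K]\dor T[K]$ does not hold, since by \ref{3.3.2} it
would imply $S[R']\dor T[R']$. Hence the number of pairs $X\dor X'$ is strictly
smaller in $\Iscr(K,Y)$ than in $\Iscr(R,Y)$.
\QED

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{llll}
\ref{1.1}& $\bT_n,\ \dor$ & \ref{2.2.1}& $(u,a,b,v)$, offspring\\
\ref{1.2}& $\bT_n^R,\ S[R']$ & \ref{3.1.1}& tight presentation\\
\ref{2.1.1}& $[u,v],\ \ov w,\ w_{<m},\ w_{\leq m},\ \lis,\ \lds,$
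 & \ref{3.3.1}& $K_\kappa$\\
 & $T(w),\ Q(w),\ \equiv,\ S^\dagger,\ w_r(S)$ & \ref{4.2.1}& $E_r,\ F_r,\ G$\\
\ref{2.1.2}& $S^{\langle i,j\rangle}$ & \ref{4.2.2}& violation\\
\ref{2.1.3}& $g_r(S)$ & \ref{4.3.1}& $\Iscr(R,Y),\ \ev$
\end{tabular}
\end{center}

\end{document}
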